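\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dol}{\bar\partial}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\Kgeo}{K^{\mathrm{geo}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Conf}{Conf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The range of the equivariant analytic index]{The range of the equivariant analytic index for proper groupoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
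Let $G$ be a continuous family groupoid. For invariant elliptic families of type $(\rho,\delta)$ on proper $G$-manifolds, not necessarily $G$-compact, we construct the analytic index in $K_0(C^*(G))$ and equate it with the topological index. If the compact subgroups of $G$ are finite, the indices fill the image of the Baum--Connes map, and Connes's geometric group is isomorphic to $\Ktop_*(G)$. This fails once circles are allowed: there is an amenable Lie groupoid with $K_0(C^*(G))\cong\Z$ for which every index is zero.
\end{abstract}

\maketitle

\section{Introduction}

Connes \cite[II.10]{Co} associates with a Lie groupoid $G$ a group whose cycles are symbols of invariant elliptic families on proper $G$-manifolds. His general conjecture for smooth groupoids says that the index identifies this geometric group with $K_*(C^*_{red}(G))$. Paterson \cite{Pa} took a first step in the larger class of continuous family groupoids. To an invariant elliptic family of $L^m_{\rho,\delta}$-operators on a proper, $G$-compact $G$-manifold he attached an analytic index in $K_0(C^*_{red}(G))$, depending only on the principal symbol. He left open its equality with a topological index.

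The conjecture also asks which K-theory classes are indices. The natural candidate is the image of the Baum--Connes map $\mu$ on the group $\Ktop_*(G)$ defined from the universal proper $G$-space. Carrillo Rouse and Wang \cite[\S1]{CW} ask for which Lie groupoids the comparison map from the geometric group to $\Ktop_*(G)$ is an isomorphism.

We prove three results.
\begin{enumerate}
\item For every continuous family groupoid, Paterson's index lifts to the full $C^*$-algebra, extends to spaces that are not $G$-compact, and equals the topological index (Theorem~\ref{th:index}).
\item If every compact subgroup of $G$ is finite, the comparison map is an isomorphism and every class in $\Ktop_0(G)$ is the class of an elliptic family (Theorem~\ref{th:range}). This covers all Hausdorff \'etale and holonomy groupoids.
\item There is an amenable Lie groupoid, each compact subgroup of which lies in a circle, for which $K_0(C^*(G))\cong\Z$ and all indices vanish (Theorem~\ref{th:counter}).
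\end{enumerate}
Thus the comparison map is not always an isomorphism, and the class of compact Lie groups allowed in (2) cannot be enlarged. In (3), $\mu$ is an isomorphism and yet Connes's conjecture is false. This is a different failure from those of \cite{HLS} and the one announced in \cite{OA}, which concern $\mu$ itself.

For group actions the index theorem is Kasparov's \cite{Ka}. For cocompact actions of Lie groupoids, Pflaum, Posthuma and Tang \cite{PPT} computed the pairings of the index with groupoid cohomology. Emerson and Meyer \cite{EM1} proved the duality theorem that we use, and pointed out that it contains index theorems of Kasparov's type. Our proof of (1) carries out their remark, using Connes's tangent groupoid and a deformation of symbols due to H\"ormander \cite{Ho}. Deformation groupoids and duality for continuous families also appear in \cite{DGMR}.

The main new results are (2) and (3). Geometric descriptions of $\Ktop$ were known for discrete groups \cite{BHS}, for compact Lie groups \cite{BOSW}, and for proper groupoids under hypotheses on equivariant vector bundles \cite{EM3}. The role of vector bundles in (2) comes from these papers, and the bundles themselves come from a theorem of Pardon \cite{Pard}. The example in (3) starts from a circle gerbe on $S^3$, whose lack of vector bundles is known \cite[\S2]{To}. We make it non-proper at one point, so that any non-zero index would require a missing bundle.

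Section 2 recalls duality and \S3 proves the index theorem. In \S4 we map $G$-compact proper $G$-spaces to $G$-manifolds, which leads to (2) in \S5. The counterexample is in \S6, and \S7 contains examples and the questions left open.

\section{Groupoid actions and duality}

Spaces are locally compact, Hausdorff and second countable. Throughout, $G$ is a continuous family groupoid \cite[Definition 2]{Pa}, with a $C^{\infty,0}$ left Haar system written $dg$. A \emph{$G$-manifold} is a proper $C^{\infty,0}$ $G$-space $(X,p)$. We allow fibers of dimension $0$, and we require neither that $p$ be onto nor that $X$ be $G$-compact. \emph{Smooth} means $C^{\infty,0}$: smooth along the fibers, with all fiber derivatives continuous. If $G$ is a Lie groupoid one may instead, like Connes, take smooth to mean $C^\infty$, with $p$ a submersion. The constructions of \S\S4--5 stay in whichever category is chosen.

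We write $X*X'$ for the fibered product over $G^0$, and $TX$ for the tangent bundle along the fibers. A $G$-compact subset is understood to be invariant. A proper $G$-space has a cut-off function $c\ge0$, with $\int c(g^{-1}x)\,dg=1$. Averaging against $c$ gives invariant metrics and partitions of unity. It also extends invariant sections of $G$-vector bundles from closed invariant sets, and approximates them by smooth invariant sections. In particular, $G$-vector bundles are homotopy invariant.

We use Le Gall's equivariant KK-theory \cite{LG}, with descent $j_G$ to full crossed products. Put $\one=C_0(G^0)$; tensor products of $G$-algebras are taken over $G^0$. For a proper $G$-space $X$ and a $G$-algebra $B$, put
\[
K^*_G(X)=K_*(C^*(G\ltimes X)),\qquad K^G_*(X;B)=\varinjlim_Y KK^G_*(C_0(Y),B),
\]
where $Y$ runs over the $G$-compact subsets of $X$. We omit $B$ when it is $\one$. The assembly map $\mu:K^G_*(X;B)\to K_*(G\ltimes B)$ sends $z$ to $[p_Y]\otimes j_G(z)$, where $p_Y$ is the projection defined by a cut-off function. Finally, $\Ktop_*(G)=K^G_*(\underline EG)$, where $\underline EG$ is the universal proper $G$-space.

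Let $X$ be a $G$-manifold and $P_X=C_0(TX)$. The fiberwise Dolbeault operator defines $[\dol_X]\in KK^G(P_X,\one)$. The embedding $x\mapsto(x,0_x)$ of $X$ in $X*TX$ has normal bundle $TX\otimes\C$. Its Thom class, placed in a tubular neighborhood, is a class
\[
\Theta_X\in KK^{G\ltimes X}(C_0(X),C_0(X)\otimes P_X).
\]
We identify $TX$ with $T^*X$ by an invariant metric, with the sign that makes the Thom class of $T\R^n$ the Bott symbol of index $+1$. Parts (a) and (c) below are in \cite[\S\S4, 6, 7]{EM1}, and (b) is \cite[Theorem 4.2]{EM2}. All three are summarized in \cite[\S1]{EM1}.

\begin{theorem}[Emerson--Meyer]\label{th:EM}
Let $X$ be a $G$-manifold and $B$ a $G$-algebra.
\begin{itemize}
\item[(a)] The map $z\mapsto\Theta_X\otimes_{P_X}z$ is an isomorphism from $KK^G(P_X,B)$ onto $KK^{G\ltimes X}(C_0(X),C_0(X)\otimes B)$. For $B=\one$ it sends $[\dol_X]$ to $1$.
\item[(b)] For a $G\ltimes X$-algebra $C$, assembly is an isomorphism
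\[\varinjlim_Y KK_*^{G\ltimes X}(C_0(Y),C)\to K_*(G\ltimes C).\]
\item[(c)] Forgetting the structure over $X$ and composing with $[\dol_X]$ is an isomorphism
\[\varinjlim_Y KK_*^{G\ltimes X}(C_0(Y),P_X\otimes B)\to K^G_*(X;B).\]
\end{itemize}
\end{theorem}

Parts (b) and (c) give an isomorphism, natural in $B$,
\begin{equation}\label{eq:dual}
K_*(G\ltimes(P_X\otimes B))\cong K^G_*(X;B).
\end{equation}
For $B=\one$ we denote it by $\lambda_X:K^*_G(TX)\to K^G_*(X)$. The \emph{topological index} of $y\in K^*_G(TX)$ is
\[
\ind_t(y)=y\otimes j_G[\dol_X]=\mu\lambda_X(y)\in K_*(C^*(G)).
\]

An \emph{elementary embedding} $e:X\to X'$ of $G$-manifolds is a composite of smooth equivariant open embeddings and zero sections of smooth real $G$-vector bundles. It induces $e_!:K^*_G(TX)\to K^*_G(TX')$, by extension by zero for an open embedding and by the Thom isomorphism for a zero section \cite[\S3]{AS1}.

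\begin{lemma}\label{lem:gysin}
$\lambda_{X'}e_!=e_*\lambda_X$.
\end{lemma}
\begin{proof}
For either basic kind of embedding, $e_!$ is induced by a class $\tau\in KK^G(P_X,P_{X'})$. Thom classes are transitive and tubular neighborhoods are unique up to isotopy. Hence $\Theta_X\otimes\tau=e^*\Theta_{X'}$, both being the Thom class of the embedding $x\mapsto(x,0_{e(x)})$ in $X*TX'$. By Theorem~\ref{th:EM}(a), $\tau\otimes[\dol_{X'}]=[\dol_X]$.

For an open embedding, $\tau$ is linear over $X'$, and the lemma follows from the definition of $\lambda_X$. For the zero section of $\pi:X'\to X$, the class $\tau$ is linear over $X$, and the definition gives $\pi_*\lambda_{X'}e_!=\lambda_X$. Since $\pi_*$ is inverse to $e_*$, we are done.
\end{proof}

\begin{definition}
The group $\Kgeo_*(G)$ is the direct sum of the groups $K^*_G(TX)$, over all $G$-manifolds $X$, modulo the relations $y\sim e_!y$ for elementary embeddings $e$. The \emph{comparison map} $\lambda:\Kgeo_*(G)\to\Ktop_*(G)$ is induced by the maps $\lambda_X$.
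\end{definition}

Connes imposes $y\sim f_!y$ for all smooth $G$-maps $f$. We show in \S5 that this makes no difference in Theorem~\ref{th:range}. The vanishing in Theorem~\ref{th:counter} does not involve the relations at all.

\section{Elliptic families and the index theorem}

Fix $0\le1-\rho\le\delta<\rho$. We use the pseudodifferential families of \cite[\S4]{Pa}, with one relaxation. A local symbol $a(u,x,\xi)$ of order $m$ must be $C^{\infty,0}$ and satisfy
\begin{equation}\label{eq:symb}
|\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{m-\rho|\alpha|+\delta|\beta|}
\end{equation}
locally uniformly in $(u,x)$, but need not be continuous in $u$ for the topology of $S^m_{\rho,\delta}$. It is automatically continuous in $S^{m'}_{\rho,\delta}$ for each $m'>m$. Products, adjoints, changes of variables and the remainders in their expansions are controlled by symbol seminorms in every order. So the calculus carries over, with principal symbols taken modulo order $m-(\rho-\delta)$.

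Let $E,F$ be smooth hermitian $G$-vector bundles on $X$. A compactly supported family $A$ of order $0$ is an adjointable operator between the Hilbert $\one$-modules $L^2(X,E)$ and $L^2(X,F)$. It is compact if its order is negative. The average $\Av(A)=\int L_gAL_g^{-1}\,dg$ is an invariant family with $G$-compact support, and its principal symbol is the average of that of $A$. If $A=\phi A\phi$ with $\phi\in C_c(X)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:av}
\|\Av(A)\|\le\|A\|\sup_x\int|\phi(g^{-1}x)|^2\,dg<\infty.
\end{equation}
Every invariant family $D_0$ with $G$-compact support equals $\Av(cD_0)$.

\begin{definition}
An \emph{elliptic family} is an operator $D=v+D_0$ with the following properties.
\begin{itemize}
\item[(i)] $v:E\to F$ is a smooth $G$-bundle map, invertible outside a $G$-compact set.
\item[(ii)] $D_0$ is an invariant family of order $0$ with $G$-compact support.
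\item[(iii)] $D$ has an invariant principal symbol $a$, equal to $v$ outside a $G$-compact subset of $X$. For some $r_0\ge1$, $a$ is invertible for $|\xi|\ge r_0$, with inverse bounded over compact subsets of $X$.
\end{itemize}
\end{definition}

If $X$ is $G$-compact we can take $v=0$. We then have the operators of order $0$ of \cite[\S5]{Pa}, to which all other orders are reduced there. Every symbol as in (iii) comes from an elliptic family: quantize $c(a-v)$, average, and add $v$.

Choose an elliptic family $S$ with positive symbol, equal to $(a^*a)^{-1/2}$ outside a $G$-compact subset of $T^*X$. The path $D(1-h+hS)$, $0\le h\le1$, consists of elliptic families. So we may replace $D$ by $DS$, and assume that $a$ is unitary outside a $G$-compact subset of $T^*X$.

Take an invariant open set $U$ with $G$-compact closure $Y$. Choose it so large that $D_0$ is supported in $U*U$, and that $a=v$ is unitary outside a $G$-compact subset of $U$. For $\phi\in C_0(Y)$, the operators $[\phi,D]$, $\phi(D^*D-1)$ and $\phi(DD^*-1)$ are compact on the $L^2$-modules of $U$. Hence
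\[
\Bigl(L^2(U,E\oplus F),\begin{pmatrix}0&D^*\\D&0\end{pmatrix}\Bigr)
\]
is a cycle for $KK^G(C_0(Y),\one)$ and defines $[D]\in K^G_0(X)$. The \emph{analytic index} of $D$ is
\[
\ind_a(D)=\mu[D]\in K_0(C^*(G)).
\]
In the same way, multiplication by $a$ on sections over $T^*U$ defines a class $\hat a\in KK^{G\ltimes X}(C_0(Y),P_X)$. Its image under Theorem~\ref{th:EM}(b) is the usual symbol class $[a]\in K^0_G(TX)$. Theorem~\ref{th:index} will show that $[D]$ does not depend on the choices.

Paterson completes $C_c(X,E)$ to a Hilbert $C^*_{red}(G)$-module $\Gamma(E)$, with inner product $g\mapsto\langle k,L_gk'\rangle$. His index is the Fredholm index of $D:\Gamma(E)\to\Gamma(F)$. (We read the definition in \cite[\S5]{Pa} with $\Gamma(E)\oplus\Gamma(F)$ graded, since otherwise $D$ and its parametrix cancel.)

\begin{proposition}
If $X$ is $G$-compact, the image of $\ind_a(D)$ in $K_0(C^*_{red}(G))$ is Paterson's index.
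\end{proposition}
\begin{proof}
Take $c=\kappa^2$ with $\kappa$ smooth and real. The formula $(Jk)(g)=\kappa L_gk$ defines an isometry of $\Gamma(E)$ onto the range of $p_X$ in the reduced descent of $L^2(X,E)$, and likewise for $F$. So the image of $\mu[D]$ is the index of $J^*j_G(D)J=\Av(\kappa D\kappa)$. This differs from $D=\Av(\kappa^2D)$ by an invariant family of negative order with $G$-compact support. Such a family is a compact operator from $\Gamma(E)$ to $\Gamma(F)$ by \cite[Proposition 14]{Pa}.
\end{proof}

Let $A_X$ be the $C^*$-algebra of the fiberwise tangent groupoid
\[
(TX\times\{0\})\sqcup\bigl((X*X)\times(0,1]\bigr).
\]
It is a $G$-algebra. Evaluation at $0$ is a surjection $\ev_0:A_X\to P_X$, whose kernel $C_0(0,1]\otimes\mathcal K(L^2(X))$ is equivariantly contractible. Evaluation at $1$, acting on $L^2(X)$, gives $\ev_1\in KK^G(A_X,\one)$.

For $X=\R^n$ and the group $O(n)$, the Thom class has a unique lift $\beta_n\in K_0^{O(n)}(A_{\R^n})$, and
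\begin{equation}\label{eq:bott}
\beta_n\otimes\ev_1=1\in R(O(n)).
\end{equation}
This is the normalization of the index in \cite{AS1}, in the form of \cite[II.5]{Co}. The Bott symbol is quantized by the harmonic oscillator on forms, whose kernel is spanned by an invariant Gaussian function.

\begin{proposition}\label{prop:eps}
There is $\varepsilon\in KK^G(P_X,A_X)$ with $\varepsilon\otimes\ev_0=1$ and $\varepsilon\otimes\ev_1=[\dol_X]$.
\end{proposition}
\begin{proof}
The orthonormal frames of $TX$ form a $G$-equivariant principal $O(n)$-bundle on $X$. Pull $\beta_n$ back along it. We get a class in $KK^{G\ltimes X}(C_0(X),A')$, where $A'$ is the tangent groupoid algebra of the family $TX\to X$. Shrink $TX$ onto a small invariant ball bundle and apply the exponential map. This embeds the family equivariantly as a neighborhood of the diagonal in the family $X*X\to X$, and gives an inclusion $A'\subset C_0(X)\otimes A_X$.

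Let $\widetilde\Theta$ be the image of our class. Then $\widetilde\Theta\otimes\ev_0=\Theta_X$ by the definition of $\Theta_X$, and $\widetilde\Theta\otimes\ev_1=1$ by \eqref{eq:bott}. By Theorem~\ref{th:EM}(a), $\widetilde\Theta=\Theta_X\otimes\varepsilon$ for some $\varepsilon$. The injectivity in that statement gives both identities.
\end{proof}

In particular $\ind_t=(\ev_1)_*(\ev_0)_*^{-1}$ on $K^*_G(TX)$. This is the formula by which Connes defines his assembly map.

\begin{theorem}\label{th:index}
Let $G$ be a continuous family groupoid, $X$ a $G$-manifold, and $D$ an elliptic family on $X$ with symbol $a$. Then $[D]=\lambda_X[a]$ in $K^G_0(X)$. Consequently
\[
\ind_a(D)=\ind_t[a]\quad\text{in }K_0(C^*(G)).
\]
\end{theorem}
\begin{proof}
We first reduce to classical symbols. Enlarge $r_0$ so that $a$ is unitary for $|\xi|\ge r_0$. Choose a smooth function $\theta$ with $\theta(r)=1$ for $r\le1$, with $1/r\le\theta(r)\le1$ for $r\ge1$, and with $\theta(r)=2/r$ for $r\ge3$. For $h\in I=[0,1/r_0]$ put
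\[
\eta=\theta(h|\xi|)\xi,\qquad a_h(x,\xi)=a(x,\eta).
\]
Uniformly in $h$, we have $|\eta|\le|\xi|$ and $|\partial_\xi^\alpha\partial_x^\beta\eta|\le C\langle\eta\rangle\langle\xi\rangle^{-|\alpha|}$. Consider a term in the chain rule for $\partial_\xi^\alpha\partial_x^\beta a_h$ in which $a$ is differentiated $k$ times in $\eta$ and $l$ times in $x$. It is bounded by
\[
C\langle\eta\rangle^{k(1-\rho)+l\delta}\langle\xi\rangle^{-|\alpha|},\qquad\text{where } l\le|\beta|,\quad k\le|\alpha|+|\beta|-l.
\]
Since $0\le1-\rho\le\delta$, this gives \eqref{eq:symb} for $a_h$ with $m=0$, uniformly in $h$. Also $|\xi|\ge r_0$ implies $|\eta|\ge r_0$. Thus $(a_h)$ is an elliptic symbol for the action of $G\times I$ on $X\times I$. Quantizing it gives homotopies of both $[D]$ and $\hat a$. For $h>0$, $a_h$ is homogeneous of degree $0$ for large $|\xi|$. So we may assume this of $a$.

Next we deform $D$ to its symbol. The tangent groupoid of $U$ is a continuous family groupoid. Its compactly supported classical operators of order $0$ are multipliers of $A_U$, and those of negative order belong to $A_U$ \cite[Theorem 1]{LMN}. Choose such an operator with principal symbol $c(a-v)$, constant in the deformation parameter. Average it over $G$, which is allowed by \eqref{eq:av}, and add $v$. The result is an invariant operator from $C_0(U,E)\otimes_{C_0(U)}A_U$ to $C_0(U,F)\otimes_{C_0(U)}A_U$, with principal symbol $a$. Exactly as for $D$, it defines a class $d\in KK^G(C_0(Y),A_X)$.

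At parameter $1$ this operator is a family with the same principal symbol as $D$. At parameter $0$ it is multiplication by a function on $T^*U$ asymptotic to $a$. Hence
\[
d\otimes\ev_1=[D],\qquad d\otimes\ev_0=\hat a,
\]
where the structure of $\hat a$ over $X$ is forgotten.

Finally, $B\mapsto G\ltimes(P_X\otimes B)$ is an exact functor and $\ker\ev_0$ is contractible. By \eqref{eq:dual}, the map $\ev_0:K^G_0(X;A_X)\to K^G_0(X;P_X)$ is therefore bijective. By Proposition~\ref{prop:eps}, $d$ and $\hat a\otimes\varepsilon$ have the same image under it, so they are equal. Thus
\[
[D]=\hat a\otimes\varepsilon\otimes\ev_1=\hat a\otimes[\dol_X]=\lambda_X[a].\qedhere
\]
\end{proof}

\section{Mapping proper $G$-spaces to $G$-manifolds}

In this section and the next we assume:
\begin{equation}\tag{F}
\text{every compact subgroup of an isotropy group of $G$ is finite.}
\end{equation}
For a Lie groupoid this says that $G$ contains no circle. It implies that stabilizers in proper $G$-spaces are finite. We call a complex $G$-vector bundle \emph{regular} if each fiber is a non-zero multiple of the regular representation of the stabilizer.

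Let $\Conf_n$ be the space of $n$-element subsets of the fibers $G^u$. Under left translation it is a $G$-manifold, being the quotient of an open subset of $G*\dots*G$ by a free action of the symmetric group $S_n$. The stabilizer of $\Sigma\in\Conf_n$ acts freely on $\Sigma$. So the smooth bundle with fibers $\C^\Sigma$ is regular, and so are its pull-backs by $G$-maps.

\begin{lemma}\label{lem:conf}
Each point $y$ of a proper $G$-space $Y$ has an invariant open neighborhood with a $G$-map to some $\Conf_n$. If $Y$ is a $G$-manifold, the map can be chosen smooth.
\end{lemma}
\begin{proof}
Let $K$ be the stabilizer of $y$ and $n=|K|$. Give the fibers $G^u$ a smooth left invariant Riemannian metric. Take $\phi\in C_c(Y)$ with $\phi\ge0$ and $\phi(y)>0$, smooth if $Y$ is a $G$-manifold. For $y'\in Y$ consider the measure $\nu_{y'}=\phi(g^{-1}y')\,dg$ on $G^{p(y')}$.

Fix a small $\epsilon>0$. Suppose that $y'$ and the support of $\phi$ are close enough to $y$. By properness, $\nu_{y'}$ is supported near $K$. Since the range map is open, it has positive mass near each element of $K$. So its support consists of $n$ pieces, of diameter less than $\epsilon$ and at mutual distances greater than $10\epsilon$. Replace each piece by its Riemannian center of mass \cite{Kar}. This gives a point of $\Conf_n$.

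The center of a piece is the non-degenerate zero of $z\mapsto\int\exp_z^{-1}(g)\,d\nu_{y'}(g)$, the integral being over that piece. By the implicit function theorem with parameters, it is continuous in $y'$, and smooth if $\phi$ is. The construction uses only the metric and $\nu_{y'}$, and $\nu_{gy'}=g\nu_{y'}$. So it defines a $G$-map on the saturation of a neighborhood of $y$.
\end{proof}

An \emph{orbispace} is a topological stack with proper diagonal that is locally the quotient of a space by a finite group. We need the following case of \cite[Theorem 1.1]{Pard}: an orbispace with compact coarse space has a complex vector bundle of positive rank whose fibers are multiples of the regular representations of the isotropy groups.

\begin{lemma}\label{lem:reg}
A $G$-compact proper $G$-space $Y$ carries a regular bundle. If $Y$ is a subset of a $G$-manifold, every complex $G$-vector bundle on $Y$ is isomorphic, over the interior of $Y$, to a smooth one.
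\end{lemma}
\begin{proof}
Let $U\to\Conf_n$ be as in Lemma~\ref{lem:conf}. Let $\widetilde U\to U$ be the principal $S_n$-bundle of orderings of the configurations. Let $\widetilde U_0\subset\widetilde U$ be the set where the first point is a unit. The action map $G*\widetilde U_0\to\widetilde U$ is a homeomorphism. So the stack $[\widetilde U/G]$ is the space $\widetilde U_0$, and $[U/G]$ is its quotient by $S_n$. The diagonal of $[Y/G]$ is proper because the action is. Hence $[Y/G]$ is an orbispace, and Pardon's theorem gives the first assertion.

Now let $R$ be a $G$-bundle on a $G$-compact subset $Y$ of a $G$-manifold. Near each orbit there is a smooth regular bundle, by Lemma~\ref{lem:conf}. The bundle $R$ embeds in a multiple of it at one point, and hence near the orbit. A partition of unity gives finitely many invariant open sets $U_i$, smooth $G$-bundles $R_i$ on $U_i$, and $G$-bundle maps $t_i:R\to R_i$ with $G$-compact support in $U_i\cap Y$, such that $\sum t_i^*t_i=1$. The projection $q=(t_it_j^*)$ has range isomorphic to $R$.

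On the interior of $Y$, choose a self-adjoint matrix $q'$ of smooth invariant sections with $\|q-q'\|<1/4$, whose $(i,j)$ entry has closed support contained in $U_i\cap U_j$. Near any point, $q'$ is a smooth endomorphism of the sum of those $R_i$ that are defined there. Its spectral subbundle for $(1/2,\infty)$ is smooth and isomorphic to the range of $q$.
\end{proof}

The next lemma is a fiberwise Mostow embedding; compare \cite{EM4}.

\begin{lemma}\label{lem:emb}
Let $Z,Z'$ be $G$-manifolds, $\pi:Z*Z'\to Z$ the projection, $R$ a smooth regular bundle on $Z$, and $C\subset Z*Z'$ a $G$-compact set. For large $l$ there is a smooth $G$-map $j:Z*Z'\to R^l$ over $Z$ that is injective on $C$ and is an immersion along the fibers of $\pi$ at the points of $C$.
\end{lemma}
\begin{proof}
Fix $z\in Z$, with stabilizer $K$. The set $C_z=C\cap\pi^{-1}(z)$ is compact, because $\pi|_C$ is proper. Choose a smooth compactly supported map $f:\pi^{-1}(z)\to\C^l$ that is an embedding near $C_z$. Then $w\mapsto(f(k^{-1}w))_{k\in K}$ gives a $K$-map $j_0:\pi^{-1}(z)\to R^l_z$ with the same properties. Extend $j_0$ to a smooth compactly supported section $\sigma$ of $\pi^*R^l$, and put
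\[
j(w)=\int\phi(g^{-1}\pi(w))\;g\,\sigma(g^{-1}w)\,dg.
\]
Here $\phi\ge0$ is smooth, is supported near $z$, and satisfies $\int\phi(g^{-1}z)\,dg=1$. The map $j$ is smooth and equivariant. As the support of $\phi$ shrinks to $z$, the measure $\phi(g^{-1}z)\,dg$ concentrates on $K$. So $j\to j_0$ in $C^1$ near $C_z$, and for suitable $\phi$ the map $j$ has the required properties over $z$.

Since $\pi|_C$ is proper, these properties persist over an invariant neighborhood of $z$. Finitely many such neighborhoods cover $\pi(C)$. Take the direct sum of the corresponding maps.
\end{proof}

The following construction replaces a double mapping cylinder by a manifold.

\begin{proposition}\label{prop:glue}
Let $Z_1,Z_2$ be $G$-manifolds. Let $C_i\subset Z_i$ and $C\subset C_1*C_2$ be $G$-compact, and let $\pi_i:Z_1*Z_2\to Z_i$ be the projections. Then there are a $G$-manifold $Z$, and elementary embeddings $e_i$ of invariant open neighborhoods of the $C_i$ in $Z$, such that $e_1\pi_1$ and $e_2\pi_2$ are $G$-homotopic on $C$.
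\end{proposition}
\begin{proof}
Choose $G$-compact neighborhoods $Y_i$ of $C_i$ and $Y\subset Y_1*Y_2$ of $C$. The double mapping cylinder of $Y_1\leftarrow Y\to Y_2$ is a $G$-compact proper $G$-space. Restrict a regular bundle on it to the two ends. This gives regular bundles $R_i$ on $Y_i$ with $\pi_1^*R_1\cong\pi_2^*R_2$ on $Y$.

From now on we shrink freely the $Z_i$ around $C_i$, and an invariant open set $W\subset Z_1*Z_2$ around $C$. By Lemma~\ref{lem:reg} we may assume that $R_i$ is smooth on $Z_i$. By approximation we may assume that the isomorphism is smooth on $W$. Write $R$ for the common pull-back to $W$.

Each fiber of $TZ_i$ embeds equivariantly, as a real vector space, in a multiple of the fiber of $R_i$. Extend these embeddings to invariant sections and use $G$-compactness. We find that $TZ_i$ is a summand of some $R_i^k$. Add to a complement the bundle $R_i^l$ of Lemma~\ref{lem:emb}. We obtain real $G$-bundles $V_i$ on $Z_i$ with
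\[
TZ_i\oplus V_i\cong R_i^m\qquad(i=1,2)
\]
for the same $m$. We also obtain $G$-maps $j_i:W\to V_i$ over $Z_i$ that are injective on $C$ and immersions along the fibers of $\pi_i$.

Let $N_i\subset\pi_i^*V_i$ be the orthogonal complement of $dj_i(\ker d\pi_i)$. Then $N_i\oplus TW\cong R^m$, and therefore
\[
N_1\oplus R^m\cong N_1\oplus TW\oplus N_2\cong N_2\oplus R^m.
\]
Replacing $V_i$ by $V_i\oplus R_i^m$, we may thus identify $N_1$ and $N_2$ with a single bundle $N$ on $W$.

Define $\psi_i:N\to V_i$ by $\psi_i(w,\nu)=j_i(w)+\nu$. This map is a local diffeomorphism along the zero section and is injective on $C$. Since $C$ is $G$-compact and the actions are proper, both $\psi_i$ are open embeddings on some invariant open neighborhood $\Omega$ of $C$ in $N$. Form
\[
Z=\bigl(V_1\times(-\infty,-1)\bigr)\cup\bigl(\Omega\times(-2,2)\bigr)\cup\bigl(V_2\times(1,\infty)\bigr),
\]
gluing by $\psi_1\times\mathrm{id}$ over $(-2,-1)$ and by $\psi_2\times\mathrm{id}$ over $(1,2)$. The last coordinate is a continuous invariant function on $Z$. Each of its level sets lies in one of the three invariant open pieces. Hence $Z$ is Hausdorff and the action is proper, so $Z$ is a $G$-manifold.

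Put $e_1(z)=(0_z,-3)$ and $e_2(z)=(0_z,3)$. Each is the zero section of $V_i\oplus\R$ followed by an open embedding. For $w\in C$, move linearly from $e_1\pi_1(w)$ to $(j_1(w),-3/2)$. Continue along $\{w\}\times[-3/2,3/2]$, and then move linearly from $(j_2(w),3/2)$ to $e_2\pi_2(w)$. This is the required homotopy.
\end{proof}

\begin{proposition}\label{prop:cofinal}
Every $G$-compact proper $G$-space $Y$ has a $G$-map to a $G$-manifold.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:conf}, $Y$ is covered by finitely many invariant open sets $U_1,\dots,U_n$ with $G$-maps $f_i$ to $G$-manifolds $Z_i$. It suffices to reduce $n$ when $n\ge2$.

Choose a closed invariant neighborhood $Y'\subset U_1\cup U_2$ of $Y\setminus(U_3\cup\dots\cup U_n)$. Choose an invariant continuous function $\chi:Y'\to[0,1]$ such that
\[
B_1=\{\chi\le2/3\}\subset U_1,\qquad B_2=\{\chi\ge1/3\}\subset U_2.
\]
Apply Proposition~\ref{prop:glue} with $C_i=f_i(B_i)$ and $C=(f_1,f_2)(B_1\cap B_2)$. Map $Y'$ to $Z$ by $e_1f_1$ where $\chi\le1/3$, by $e_2f_2$ where $\chi\ge2/3$, and by the homotopy at time $3\chi-1$ in between. The interior of $Y'$ now replaces $U_1$ and $U_2$.
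\end{proof}

\section{The range of the analytic index}

We continue to assume (F). We first check that K-theory classes are symbols between bundles of finite rank; compare \cite{EM2}.

\begin{proposition}\label{prop:symbols}
Let $X$ be a $G$-manifold. Every $y\in K^0_G(TX)$ is the extension by zero of the symbol class of a classical elliptic family on an invariant open subset of $X$.
\end{proposition}
\begin{proof}
By continuity of K-theory, $y$ comes from an invariant open set $U$ with $G$-compact closure. By Lemma~\ref{lem:reg}, $U$ carries a smooth regular bundle $R$. The sections of its pull-back to $T^*U$ complete to a Hilbert module over $C^*(G\ltimes T^*U)$. The compact operators on this module form the algebra $\mathcal B$ of invariant sections of $\operatorname{End}R$ over $T^*U$ that vanish at infinity on $T^*U/G$.

The module is full. Indeed, the fiber of $C^*(G\ltimes T^*U)$ at an orbit is Morita equivalent to the group algebra of the stabilizer, and $R$ contains every irreducible representation of that group. Hence $K^0_G(TU)\cong K_0(\mathcal B)$.

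The smooth sections with $G$-compact support form a dense subalgebra of $\mathcal B$, closed under holomorphic functional calculus. So $y=[q]-[q_\infty]$, where $q_\infty$ is the projection of $R^{2k}$ onto $R^k$, and $q(x,\xi)$ is a smooth invariant projection equal to $q_\infty$ outside a $G$-compact subset of $T^*U$.

Let $E_x$ be the range of $q(x,0)$, and let $F=R^k$. Let $\tau(x,\xi)$ be parallel transport from $E_x$ to the range of $q(x,\xi)$, along the ray from $0$ to $\xi$, for the connection $q\circ d$. Put $a=q_\infty\tau$. This symbol is smooth and invariant. It is unitary and homogeneous of degree $0$ for large $|\xi|$, and it is the identity outside a $G$-compact subset of $U$. So it is the symbol of a classical elliptic family. Since $\tau$ identifies the pull-back of $E$ with the range of $q$, we have $[a]=y$.
\end{proof}

\begin{theorem}\label{th:range}
Let $G$ be a continuous family groupoid whose compact subgroups are finite. Then
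\[
\lambda:\Kgeo_*(G)\to\Ktop_*(G)
\]
is an isomorphism, and every element of $\Ktop_0(G)$ is the class of a classical elliptic family. The set of analytic indices is exactly the image of $\mu:\Ktop_0(G)\to K_0(C^*(G))$.
\end{theorem}
\begin{proof}
An element of $\Ktop_*(G)$ comes from a $G$-compact proper $G$-space $Y$. By Proposition~\ref{prop:cofinal}, $Y$ maps to a $G$-manifold $Z$. Since $G$-maps to $\underline EG$ are unique up to homotopy, the element comes from $K^G_*(Z)=\lambda_Z(K^*_G(TZ))$. So $\lambda$ is onto. The assertions about elliptic families now follow from Proposition~\ref{prop:symbols} and Theorem~\ref{th:index}.

For injectivity, note that every element of $\Kgeo_*(G)$ is represented by a single class $y\in K^*_G(TZ_1)$: equalize dimensions with trivial bundles and take a disjoint union. Suppose that $\lambda(y)=0$. Represent $\lambda_{Z_1}(y)$ by $z\in KK^G_*(C_0(C_1),\one)$, with $C_1\subset Z_1$ a $G$-compact set. Then $z$ is killed by a $G$-map from $C_1$ to some $G$-compact proper $G$-space. By Proposition~\ref{prop:cofinal}, it is killed by a $G$-map $f:C_1\to C_2$, where $C_2$ is a $G$-compact subset of a $G$-manifold $Z_2$.

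Apply Proposition~\ref{prop:glue} with $C$ the graph of $f$. Let $U$ be the domain of $e_1$, and put $y'=\lambda_U^{-1}(z)$. By Lemma~\ref{lem:gysin}, $y$ is the extension by zero of $y'$, and
\[
\lambda_Z\bigl((e_1)_!y'\bigr)=(e_1)_*z=(e_2)_*f_*z=0.
\]
Since $\lambda_Z$ is injective, $y\sim y'\sim(e_1)_!y'=0$.
\end{proof}

For Lie groupoids, Connes's maps $f_!$ are functorial \cite{CW} and extend those of \S2.

\begin{corollary}\label{cor:connes}
For a Lie groupoid containing no circle, Connes's geometric group is isomorphic to $\Ktop_*(G)$, compatibly with the assembly maps. His conjecture for $G$ is therefore equivalent to the Baum--Connes conjecture for $G$.
\end{corollary}
\begin{proof}
We must derive each relation $y\sim f_!y$, for $f:X\to X'$, from the elementary ones. The class $y$ comes from an invariant open set $U$ with $G$-compact closure. The exponential map makes the graph of $f|_U$ an elementary embedding in any invariant neighborhood of it in $X*X'$. By Lemmas~\ref{lem:reg} and \ref{lem:emb}, a small such neighborhood embeds over $X'$ in a vector bundle $\pi:V\to X''$, with $X''$ open in $X'$. This embedding is elementary, by a tubular neighborhood as in Proposition~\ref{prop:glue}.

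So $f|_U=\pi e$ with $e$ elementary. By functoriality, $\pi_!$ is inverse to the map induced by the zero section of $V$. Hence $y\sim e_!y\sim\pi_!e_!y=f_!y$. The assembly maps agree by the remark after Proposition~\ref{prop:eps}.
\end{proof}

\section{A groupoid for which all indices vanish}

Let $\T$ be the circle group, with $R(\T)=\Z[t,t^{-1}]$. Let $b_0,b_1$ be the poles of $S^3$ and $\Delta_0,\Delta_1$ the closed hemispheres around them. Put $U_0=S^3\setminus\{b_1\}$ and $U_1=S^3\setminus\{b_0\}$. Let $Q$ be the Hopf circle bundle on $U_0\cap U_1\cong S^2\times\R$.

Let $H$ be the proper Lie groupoid with unit space $U_0\sqcup U_1$ whose arrows are the groups $U_i\times\T$, the elements of $Q$ (from the copy $U_1$ to the copy $U_0$), and their inverses. Its orbit space is $S^3$, and $\T$ is central in it.

Choose a smooth $f:U_0\to[0,1]$ that vanishes only at $b_0$ and equals $1$ on the equator. The Euclidean motion group $E(2)=\T\ltimes\C$ acts on $U_0\times\C$ by
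\[
(\zeta,w)(b,z)=(b,\zeta z+f(b)w).
\]
Let $G'$ be the product of $H|_{S^3\setminus\{b_0\}}$ with the pair groupoid $\C\times\C$. For $b\ne b_0$, the formula
\[
\bigl((\zeta,w),(b,z)\bigr)\mapsto\bigl((b,\zeta),(\zeta z+f(b)w,\,z)\bigr)
\]
is an isomorphism of $E(2)\ltimes((U_0\setminus\{b_0\})\times\C)$ onto an open subgroupoid of $G'$. Define $G$ by gluing $E(2)\ltimes(U_0\times\C)$ to $G'$ along this isomorphism.

Then $G$ is a Lie groupoid with unit space $(U_0\sqcup U_1)\times\C$. It maps to $S^3$, and all arrows over a given point lie in one of the two open pieces, so it is Hausdorff. Its isotropy groups are $\T$, $\C$ and $E(2)$. Over $U_1$ it is proper, and over $U_0$ it is Morita equivalent to an action of the solvable group $E(2)$. Hence it is amenable.

We regard $H$ as a subgroupoid of $G$, with units at $z=0$. Away from $b_0$ the inclusion is a Morita equivalence. Restriction to the orbit over $b$ gives maps $\res_b$ to $R(\T)$, defined on $K_0(C^*(H))$ for all $b$ and on $K_0(C^*(G))$ for $b\ne b_0$.

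\begin{lemma}\label{lem:K}
The map $\res_b$ is an isomorphism of $K_0(C^*(H))$ onto $\Z\cdot1\subset R(\T)$, independent of $b$. For $b$ on the equator, it is also an isomorphism of $K_0(C^*(G))$ onto $\Z\cdot1$.
\end{lemma}
\begin{proof}
Use the Mayer--Vietoris sequence for $\Delta_0\cup\Delta_1$. For $H$, each hemisphere contributes $R(\T)$ to $K_0$, the equator contributes $R(\T)\otimes K^0(S^2)$, and their $K_1$-groups vanish. The restriction maps send $t^n$ to $t^n\otimes1$ and to $t^n\otimes\ell^{\,n}$, where $\ell$ is the Hopf line bundle or its dual. Since $\ell^{\,n}=1+n(\ell-1)$, two classes agree on the equator exactly when they are the same multiple of $t^0$.

For $G$, only the term for $\Delta_0$ changes. Up to Morita equivalence, its algebra is the crossed product by $\T$ of the pull-back $f^*A_{\R^2}$ of the tangent groupoid algebra. Evaluation at $b_0$ is a K-theory isomorphism, since its kernel is Morita equivalent to $C_0(S^2\times(0,1])\otimes C^*(\T)$. So $K_1=0$, and $K_0$ is the free $R(\T)$-module on $f^*\beta_2$. By \eqref{eq:bott}, $t^nf^*\beta_2$ restricts to $t^n\otimes1$ on the equator. The calculation is therefore the same as for $H$.
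\end{proof}

Let $X$ be any $G$-manifold, in the $C^{\infty,0}$ sense. Let $X'$ be its part over $z=0$. This is an $H$-manifold, on which $\T$ acts along the fibers. Let $M\subset X'$ be the fixed set of $\T$.

The action can be linearized near $x\in M$. Let $\alpha$ be the representation of $\T$ on $T_xX'$, and $\varphi$ a fiber coordinate with $\varphi(x)=0$ and $d\varphi_x=\mathrm{id}$. Then $\int\alpha(\zeta)^{-1}\varphi(\zeta\,\cdot)\,d\zeta$ is an equivariant fiber coordinate near $x$, by the inverse function theorem with parameters. So the class of $\alpha$ is locally constant on $M$. Thus $M$ is a disjoint union of $H$-manifolds $M_\alpha$, indexed by real representations of $\T$.

The normal bundle $N$ of $M_\alpha$ in $X'$ satisfies $N\otimes\C=N_+\oplus N_+^*$, where $N_+$ is the sum of the positive weight spaces. Since $\T$ is central, $N_+$ is an $H$-bundle.

\begin{lemma}\label{lem:fixed}
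If $\alpha$ is trivial, $M_\alpha$ has no point over $b_0$. If $Y\subset X$ is $G$-compact, then $Y\cap M$ is $H$-compact.
\end{lemma}
\begin{proof}
The fiber of $X'$ over $b_0$ is a proper $E(2)$-space. Suppose that $\T$ acts trivially near a point $x$ of it. For small $w\ne0$, the half-turn $(-1,0)$ fixes both $x$ and $(1,w)x$. So the translation $(1,2w)$ fixes $x$, contrary to properness.

The second assertion is clear over $\Delta_1$, where $H\subset G$ is a Morita equivalence. The part of $Y$ over $\Delta_0\times\C\subset U_0\times\C$ is $E(2)C$, with $C$ compact. If $x\in C$ and $(\zeta,w)x\in M$, then $x$ is fixed by
\[
(\zeta,w)^{-1}(-1,0)(\zeta,w)=(-1,-2\zeta^{-1}w).
\]
By properness, $w$ is bounded independently of $x$. So this part of the closed set $Y\cap M$ is compact.
\end{proof}

A subscript $b$ will denote restriction to the fiber over $b$. The Dolbeault class restricts to the Dolbeault class of the fiber. Hence, for $G$ or $H$ and wherever $\res_b$ is defined,
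\[
\res_b\ind_t(y)=\ind_\T(y_b),
\]
the Atiyah--Singer index of the compactly supported class $y_b$.

\begin{lemma}\label{lem:vanish}
For all $\alpha$, all $\eta\in K^0_H(TM_\alpha)$ and all $b$, we have $\ind_\T(\eta_b)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:K}, $\ind_\T(\eta_b)$ is an integer multiple of $t^0$, independent of $b$. If $\alpha$ is trivial, take $b=b_0$ and use Lemma~\ref{lem:fixed}.

Suppose that $\alpha$ is non-trivial. The central group $\T$ acts trivially on $TM_\alpha$, so $K^0_H(TM_\alpha)$ is graded by weights. A class of weight $n$ has index in $\Z t^n$, and this index must vanish if $n\ne0$. It remains to treat $\eta$ of weight $0$.

The $H$-line bundle $L=\det N_+$ has positive weight. Let $\chi(k)$ be the ordinary index of $\eta_b\otimes L_b^k$. For $k\ne0$ the class $\eta\otimes L^k$ has non-zero weight, so $\chi(k)=0$. By the cohomological index formula \cite{AS3}, $\chi$ is a polynomial in $k$. Hence $\chi(0)=0$.
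\end{proof}

\begin{theorem}\label{th:counter}
For the amenable Lie groupoid $G$ above,
\[
\Ktop_0(G)\cong K_0(C^*(G))=K_0(C^*_{red}(G))\cong\Z.
\]
However, $\ind_t(y)=0$ for every $G$-manifold $X$ and every $y\in K^0_G(TX)$. In particular every elliptic family has analytic index $0$, the comparison map is zero in degree $0$, and Connes's conjecture fails for $G$.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:K} and Tu's proof of the Baum--Connes conjecture for amenable groupoids \cite{Tu}.

By Theorem~\ref{th:EM}(b), $y$ is represented in $KK^{G\ltimes X}(C_0(Y),P_X)$ for some $G$-compact $Y$. Pull this class back to $H\ltimes M$ and restrict it to $TM$. By Lemma~\ref{lem:fixed} we obtain classes $y_\alpha\in K^0_H(TM_\alpha)$, only finitely many of which are non-zero.

Fix $b$ on the equator. The Atiyah--Segal localization formula \cite{AS2} says that, in $\mathbb Q(t)$,
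\[
\ind_\T(y_b)=\sum_\alpha\ind_\T\Bigl(\frac{(y_\alpha)_b}{\lambda_{-1}(N\otimes\C)_b}\Bigr).
\]
It applies to the possibly non-compact fiber by excision, since $y_b$ has compact support. Expand in Laurent series in $t$. With $r=\operatorname{rank}N_+$,
\[
\frac1{\lambda_{-1}(N\otimes\C)}=(-1)^r\det N_+\otimes\sum_{k\ge0}S^k(N_+\oplus N_+).
\]
The series converges formally, because the $k$th term has weights at least $k$. Each product $y_\alpha\otimes\det N_+\otimes S^k(N_+\oplus N_+)$ lies in $K^0_H(TM_\alpha)$, and so has index $0$ at $b$ by Lemma~\ref{lem:vanish}. Hence $\ind_\T(y_b)=0$, and Lemma~\ref{lem:K} gives $\ind_t(y)=0$. The remaining assertions follow from Theorem~\ref{th:index} and the identity $\ind_t=\mu\lambda$.
\end{proof}

\section{Comments and examples}

\noindent{\bf (1) \'Etale groupoids and foliations.}
Condition (F) holds whenever the isotropy groups are discrete. So Theorem~\ref{th:range} applies to all Hausdorff \'etale groupoids and all Hausdorff holonomy groupoids of foliated spaces, with no restriction on torsion. It also applies to every action of a simply connected solvable Lie group. If $G$ satisfies (F) and is amenable, then by \cite{Tu} every element of $K_0(C^*_{red}(G))$ is an analytic index. If $G$ is moreover a Lie groupoid, Connes's conjecture holds for it.

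\medskip
\noindent{\bf (2) The $G$-compactness hypothesis.}
Theorem~\ref{th:range} would be false if, as in \cite{Pa} and \cite{CW}, only $G$-compact manifolds were allowed. For the groupoid of units $G=G^0=\R^2$ we have $K_0(C^*(G))\cong\Z$. There is no non-empty $G$-compact $G$-manifold, since its image in $\R^2$ would be compact and open.

\medskip
\noindent{\bf (3) Groupoids containing circles.}
A class of compact Lie groups that is closed under closed subgroups and contains an infinite group also contains $\T$. Every compact subgroup in the example of \S6 lies in a circle. So (F) is the weakest restriction of this kind under which Theorem~\ref{th:range} holds.

It is not a necessary condition for an individual groupoid. For instance, $\lambda$ is onto whenever $\underline EG$ has a model that is a $G$-manifold, as it does for connected Lie groups. We do not decide whether the comparison map is always injective when circles are present. Nor do we treat non-Hausdorff groupoids or the hypoelliptic operators mentioned in \cite[\S6]{Pa}.

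\end{document}
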